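\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\HH{{\mathbb H}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\scrB{{\mathcal B}}
\def\scrN{{\mathcal N}}
\def\one{{\mathbf 1}}
\def\Mat{\operatorname{Mat}}

\begin{document}
\title[Ramsey configurations in hyperbolic space]{On the classification of Ramsey configurations in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite subsets of real hyperbolic space which, for every $k$, have a monochromatic congruent copy in every $k$-colouring of a hyperbolic space of sufficiently high dimension. Among them are arithmetic progressions of any length on a horocycle. For a simplex, we show that the number of colours needed to avoid it in dimension $n$ is exponential, polynomial or bounded in $n$, according as the simplex is inscribed in a sphere, only in a horosphere, or in neither.
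\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $M$ be a metric space, and $X$ a \emph{configuration}, i.e.\ a finite metric space with at least two points. We write $\chi(M,X)$ for the least number of colours in a colouring of $M$ with no monochromatic isometric copy of $X$; the colour classes may be arbitrary sets. A configuration in a Euclidean space is \emph{Euclidean Ramsey} if $\chi(\RR^n,X)\to\infty$ as $n\to\infty$. The problem of describing these configurations was raised by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}, who proved that each of them lies on a sphere. Large families were found by Frankl and R\"odl \cite{FR} and K\v{r}\'{\i}\v{z} \cite{Kriz}, cf.\ also Leader, Russell and Walters \cite{LRW}, and a complete classification was recently obtained in \cite{OAI}.

For the hyperbolic space $\HH^n$ of curvature $-1$, the earlier work on $\chi(\HH^n,X)$ that we know of concerns two points at a distance $d$. This is the hyperbolic Hadwiger--Nelson problem, studied by Kloeckner \cite{Klo}, Parlier and Petit \cite{PP}, and DeCorte and Golubev \cite{DG}. Voronov \cite{Vor} has now shown that in this case $d/(\log d)^2\ll\chi(\HH^2,X)\ll d/\log d$ as $d\to\infty$. In this paper we treat arbitrary configurations, and solve the hyperbolic version of the classification problem.

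From now on, a configuration $X\subset\HH^m$ is called \emph{hyperbolic Ramsey} if $\chi(\HH^n,X)\to\infty$. Since horospheres are flat, any Euclidean Ramsey configuration placed on a horosphere has this property. These examples all lie on spheres, and it turns out that there are many others. To state the result we use the Poincar\'e model, in which $\HH^m$ is the open unit ball of $\RR^m$.

\begin{thm}\label{mainthm}
A configuration $X\subset\HH^m$ is hyperbolic Ramsey if and only if
\begin{enumerate}[(i)]
\item $X$ lies on a sphere or a horosphere of $\HH^m$, and
\item $X$, regarded as a subset of $\RR^m$ by means of the Poincar\'e model, is Euclidean Ramsey.
\end{enumerate}
\end{thm}

Given (i), condition (ii) is equivalent to an algebraic condition on the hyperbolic distances in $X$, cf.\ Definition \ref{Tdef}. It does not follow from (i), cf.\ Remark \ref{generic}. A horosphere is a round sphere in the Poincar\'e model, so (ii) can hold for sets which are far from spherical in the flat metric of the horosphere. For instance, we have

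\begin{cor}\label{maincor}
Let $Z\subset\RR^m$ be a finite set of points with algebraic coordinates, and let $r>0$ and $k\geq1$. If $n$ is large enough, then in every $k$-colouring of $\HH^n$ some horosphere contains a monochromatic set which is congruent to $rZ$ in the flat metric of that horosphere.
\end{cor}

Thus arithmetic progressions on a horocycle, of any length and any prescribed step, are hyperbolic Ramsey. By contrast, no three collinear points are Euclidean Ramsey.

For simplices we also describe the growth of $\chi(\HH^n,X)$. Here a \emph{simplex} is a set of $s$ points contained in no totally geodesic subspace of dimension $s-2$. For a Euclidean simplex the growth is always exponential \cite{FR}. In hyperbolic space there are three regimes.

\begin{thm}\label{simplexthm}
Let $X\subset\HH^m$ be a simplex with at least three vertices. There are constants $c,C>0$, depending on $X$, such that the following hold for all large $n$.
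\begin{enumerate}[a)]
\item If $X$ lies on a sphere, then $e^{cn}\leq\chi(\HH^n,X)\leq e^{Cn}$.
\item If $X$ lies on a horosphere but on no sphere, then $n^c\leq\chi(\HH^n,X)\leq Cn^4$.
\item Otherwise, $\chi(\HH^n,X)\leq C$.
\end{enumerate}
\end{thm}

For a triangle with sides $d_1\leq d_2\leq d_3$, the three cases occur when $\sinh(d_3/2)$ is respectively less than, equal to, or greater than $\sinh(d_1/2)+\sinh(d_2/2)$. We have not determined the correct exponent in b).

One may instead fix the dimension and let the configuration grow. In view of \cite{Vor}, it is natural to ask whether every finite colouring of $\HH^2$ contains, say, all large equilateral triangles. The answer is no: the growth found in \cite{Vor} occurs only for pairs.

\begin{thm}\label{triplethm}
For every $n\geq2$ and every $X\subset\HH^n$ with $3\leq|X|<\infty$, we have $\chi(\HH^n,X)\leq(9\cdot16^n)^3$.
\end{thm}

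To find monochromatic copies, we write hyperbolic space as a warped product of a hyperbolic base and a Euclidean fibre. The Hales--Jewett theorem gives a small copy of $X$ on a horosphere of the base, at a scale which we cannot control. The missing part of the distances is supplied by the fibre. Because of the warping, the set required there is a M\"obius image of $X$ on a round sphere, and we show that the Euclidean Ramsey property passes to such images. This last step uses the criterion of \cite{OAI}, on which Theorem \ref{mainthm} and Corollary \ref{maincor} therefore depend. Theorems \ref{simplexthm} and \ref{triplethm} are independent of \cite{OAI}. The lower bound in Theorem \ref{simplexthm} b) rests on a version of the Frankl--R\"odl theorem with polynomial dependence on the width of the simplex, Proposition \ref{thinprop}.

\section{Preliminaries}\label{prelims}
We fix notation and state the results from Ramsey theory and Gaussian analysis that will be used. Configurations and their copies are labelled by $1,\dots,s$, and $\one=(1,\dots,1)\in\RR^s$.

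\subsection{Hyperbolic Space}
For $x,x'\in\HH^n$ at distance $d$, put
\begin{equation*}
q(x,x'):=2\cosh d-2=4\sinh^2(d/2),
\end{equation*}
and for $X=\{x_1,\dots,x_s\}$ let $G_X$ be the matrix $(q(x_i,x_j))$. In the Poincar\'e model,
\begin{equation}\label{ball}
q(x,x')=\frac{4|x-x'|^2}{(1-|x|^2)(1-|x'|^2)}.
\end{equation}
In the upper half-space $\{(v,y):v\in\RR^{n-1},\,y>0\}$,
\begin{equation}\label{half}
q\big((v,y),(v',y')\big)=\frac{|v-v'|^2+(y-y')^2}{yy'},
\end{equation}
and the function $\log y$ is $1$-Lipschitz. Finally, let $\RR^{n,1}$ carry the form $\langle x,x'\rangle=-x^0x'^0+\sum_{a\geq1}x^ax'^a$. On the hyperboloid $\{\langle x,x\rangle=-1,\ x^0>0\}$ we have
\begin{equation*}
q(x,x')=\langle x-x',x-x'\rangle=-2\langle x,x'\rangle-2.
\end{equation*}
Spheres and horospheres are the sections $\{\langle x,\xi\rangle=-1\}$ with more than one point, where $\langle\xi,\xi\rangle<0$ and $\langle\xi,\xi\rangle=0$ respectively. The function $1/y$ equals $-\langle x,\xi\rangle$ for a null vector $\xi$.

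\begin{lem}\label{geomlem}
Let $X=\{x_1,\dots,x_s\}\subset\HH^m$ be a configuration, and $V$ its linear span in $\RR^{m,1}$.
\begin{enumerate}[a)]
\item Every isometric map $X\to\HH^n$ extends to a linear isometric map $V\to\RR^{n,1}$.
\item $X$ lies on a sphere or a horosphere if and only if there is $w\in V$ with $\langle w,w\rangle\leq0$ and $\langle x_i,w\rangle=-1$ for all $i$. This $w$ is unique, and $X$ lies on a sphere if and only if $\langle w,w\rangle<0$.
\item If $w$ exists, then $G_X=(|z_i-z_j|^2)$ for some points $z_i$ of a Euclidean space. Moreover, the column space of $G_X$ is $\{(\ell(x_i))_i:\ell\in V^*\}$, and it contains $\one$.
\item If $\langle w,w\rangle=0$ and $w=\sum\lambda_ix_i$, then $\sum\lambda_i=0$ and $G_X\lambda=2\cdot\one$.
\end{enumerate}
\end{lem}
\begin{proof}
The orthogonal complement of a point of the hyperboloid is positive definite. Hence $V$ is non-degenerate and $V^\perp$ is positive definite.

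For a), let $(x_i')$ be a copy of $X$. If $\sum c_ix_i=0$, then $\sum c_ix_i'$ is null and orthogonal to $x_1'$, so it vanishes. Thus $x_i\mapsto x_i'$ extends linearly.

For b), suppose that $X\subset\{\langle x,\xi\rangle=-1\}$, and let $w$ be the orthogonal projection of $\xi$ to $V$. Then $\langle x_i,w\rangle=-1$ and $\langle w,w\rangle\leq\langle\xi,\xi\rangle$. For the converse take $\xi=w$. Uniqueness follows from the non-degeneracy of $V$.

The differences $x_i-x_j$ lie in $w^\perp$, where the form is positive semi-definite. This gives the first claim of c). Next, $G_X$ is $-2$ times the Gram matrix of the $x_i$ for the form $\langle x,x'\rangle+\langle x,w\rangle\langle x',w\rangle$ on $V$. This form is degenerate only if $\langle w,w\rangle=-1$, which would force $x_i=w$ for all $i$. So the column space is as stated, and $\ell=-\langle\cdot,w\rangle$ gives $\one$.

For d), note that $0=\langle w,w\rangle=-\sum\lambda_i$, and hence $(G_X\lambda)_j=-2\langle w,x_j\rangle=2$.
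\end{proof}

\subsection{Euclidean Ramsey Theory}\label{euclid}
For a real symmetric matrix $D$ with zero diagonal, consider the quadratic form
\begin{equation}\label{schoenberg}
c\mapsto-\tfrac12c^TDc,\qquad c\in\one^\perp.
\end{equation}
By Schoenberg's criterion, $D=(|a_i-a_j|^2)$ for some Euclidean points $a_i$ if and only if this form is positive semi-definite. The form then equals $|\sum c_ia_i|^2$.

We use the Hales--Jewett theorem \cite{HJ}, and the following three facts.
\begin{enumerate}[(R1)]
\item A Cartesian product of Euclidean Ramsey configurations is Euclidean Ramsey \cite{EGMRSS}.
\item If $Y$ is affinely independent, then $\chi(\RR^n,Y)\geq e^{cn}$ for some $c=c(Y)>0$ and all large $n$ \cite{FR}.
\item For $0<\delta\leq\frac12$ there are $N\ll\log(1/\delta)$ and a non-empty set $\Omega\subset\RR^N$, $|\Omega|\leq2^N$, such that every subset of $\Omega$ of density at least $\delta$ contains two points at distance one \cite{FW}.
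\end{enumerate}
For a subfield $F\subset\RR$, let $\mathsf m:F\otimes_\QQ F\to F$ be the multiplication map, applied entrywise to matrices. The Euclidean classification is as follows.

\begin{thm}[\cite{OAI}]\label{OAIthm}
Let $Y=\{a_1,\dots,a_s\}$ affinely span $\RR^d$, $d\geq1$. Let $F$ be the field generated by the coordinates of its points, and put $p_i=(1,a_i)\in F^{d+1}$. Then $Y$ is Euclidean Ramsey if and only if there is $P\in\Mat_{d+1}(F\otimes_\QQ F)$ such that
\begin{equation}\label{OAIeq}
(p_i\otimes1)^TP\,(1\otimes p_i)=0\qquad(1\leq i\leq s),
\end{equation}
and the lower right $d\times d$ block of $\mathsf m(P)$ is the identity matrix.
\end{thm}

\subsection{Gaussian Estimates}
Let $\gamma$ be the standard Gaussian measure on $\RR^n$, and let $h,\zeta$ be independent with law $\gamma$. Borell's reverse hypercontractive inequality (\cite{Bor}, cf.\ also \cite{MORSS}) shows that if $\gamma(S),\gamma(S')\geq a$ and $0<\theta<1$, then
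\begin{equation}\label{reverse}
\PP\big(h\in S',\ \sqrt{1-\theta}\,h+\sqrt\theta\,\zeta\in S\big)\geq a^{2/(1-\sqrt{1-\theta})}\geq a^{4/\theta}.
\end{equation}
We also need the standard tail bound
\begin{equation}\label{tail}
\PP\big(\big||h|^2/n-1\big|\geq t\big)\leq2e^{-nt^2/8},\qquad0<t<1.
\end{equation}

\section{Conformal Invariance of the Tensor Condition}\label{tensorsec}
We now express the criterion of Theorem \ref{OAIthm} in terms of distances, so that it makes sense in both geometries. Put $\scrB=\RR\otimes_\QQ\RR$. Let $G$ be a real symmetric $s\times s$ matrix with zero diagonal, and $L\subset\RR^s$ its column space. On the $\scrB$-module $L\otimes_\QQ L$, define $\QQ$-linear maps $e_i$ and $\mu$ by
\begin{equation*}
e_i(u\otimes u')=u_i\otimes u_i'\in\scrB,\qquad\mu(u\otimes u')=(u_iu_j')_{i,j}\in\Mat_s(\RR).
\end{equation*}
For $\beta\in\scrB$ we have $e_i(\beta P)=\beta e_i(P)$ and $\mu(\beta P)=\mathsf m(\beta)\mu(P)$.

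\begin{defn}\label{Tdef}
The matrix $G$ satisfies \emph{condition} (T) if there is $P\in L\otimes_\QQ L$ with $\mu(P)=G$ and $e_i(P)=0$ for all $i$. A matrix is \emph{conformal} to $G$ if it equals $AGA$, where $A$ is diagonal with positive diagonal entries.
\end{defn}

\begin{lem}\label{conflem}
If $G$ satisfies \textup{(T)}, then so does every matrix conformal to $G$.
\end{lem}
\begin{proof}
The column space of $AGA$ is $AL$. The tensor $P'=(A\otimes A)P$ satisfies $\mu(P')=AGA$ and $e_i(P')=(A_{ii}\otimes A_{ii})e_i(P)=0$.
\end{proof}

\begin{lem}\label{Tlem}
A configuration $Y=\{a_1,\dots,a_s\}$ on a Euclidean sphere is Euclidean Ramsey if and only if $G=(|a_i-a_j|^2)$ satisfies \textup{(T)}.
\end{lem}
\begin{proof}
We may assume that $Y$ affinely spans $\RR^d$, and we use the notation of Theorem \ref{OAIthm}. Let $|a-o|=R$ be the sphere containing $Y$, and define the symmetric matrix $J$ by $(1,a)^TJ(1,a)=|a-o|^2-R^2$. It is invertible, and its lower right block is the identity. If $p$ is the matrix with columns $p_i$, then $G=-2p^TJp$. Since $p$ has rank $d+1$, its rows form a basis of $L$. This basis identifies $L\otimes_\QQ L$ with $\Mat_{d+1}(\scrB)$. Under this identification $e_i(P)$ is the left-hand side of \eqref{OAIeq}, and $\mu(P)=p^T\mathsf m(P)p$.

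For $K=F$ or $\RR$, let $\scrN_K$ be the set of solutions of \eqref{OAIeq} with entries in $K\otimes_\QQ K$. Then $\mathsf m(\scrN_K)$ is a vector space over $K$, and (T) says that $J\in\mathsf m(\scrN_\RR)$.

Suppose that $Y$ is Euclidean Ramsey. Then some $J'\in\mathsf m(\scrN_F)$ has the identity as its lower right block. The set $\scrN_F$ is preserved by transposition combined with the exchange of the tensor factors, so we may take $J'$ symmetric. The function $(1,a)^T(J'-J)(1,a)$ is affine in $a$ and vanishes on $Y$. Hence $J'=J$, and (T) holds.

Conversely, let $(b_\alpha)$ be a basis of $\RR$ over $F$. The elements $b_\alpha\otimes b_{\alpha'}$ form a basis of $\scrB$ over $F\otimes_\QQ F$, and the coefficients of any $P\in\scrN_\RR$ in this basis belong to $\scrN_F$. Thus $\mathsf m(\scrN_\RR)$ is the real span of $\mathsf m(\scrN_F)$. The requirement on the lower right block is a system of linear equations over $F$. If (T) holds, this system has a solution in the real span of $\mathsf m(\scrN_F)$, and hence in $\mathsf m(\scrN_F)$. So $Y$ is Euclidean Ramsey.
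\end{proof}

\section{Colourings of Hyperbolic Space}\label{coloursec}
In this section we prove all of our upper bounds. Throughout, $X=\{x_1,\dots,x_s\}\subset\HH^m$ is a configuration, $G=G_X$, and implied constants may depend on $X$, but not on $n$.

\subsection{Horospherical Layers}
As in the checkerboard colourings of \cite{Klo,PP}, which go back to Sz\'ekely, we begin by cutting the upper half-space into layers. Let $0<\varepsilon\leq1$, and colour $(v,y)$ by
\begin{equation}\label{layer}
\lfloor\varepsilon^{-1}\log y\rfloor\mod\big(\lceil\operatorname{diam}(X)/\varepsilon\rceil+2\big).
\end{equation}
This uses $O(1/\varepsilon)$ colours. Since $\log y$ is $1$-Lipschitz, any monochromatic copy of $X$ lies in a single layer $e^{j\varepsilon}\leq y<e^{(j+1)\varepsilon}$.

\begin{prop}\label{horoprop}
If $X$ lies on no sphere and no horosphere, then $\chi(\HH^n,X)\ll1$.
\end{prop}
\begin{proof}
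Suppose that $\chi(\HH^n,X)$ is unbounded. Then for every $\varepsilon$ there is a copy $(x_i')$ of $X$ in one layer of some $\HH^n$. So there is a null vector $\xi$ with $-\langle x_i',\xi\rangle\in[1,e^\varepsilon]$ for all $i$. Project $\xi$ orthogonally to the span of the $x_i'$. By Lemma \ref{geomlem} a), we obtain $w_\varepsilon\in V$ with $\langle w_\varepsilon,w_\varepsilon\rangle\leq0$ and $-\langle x_i,w_\varepsilon\rangle\in[1,e^\varepsilon]$. The linear map $w\mapsto(\langle x_i,w\rangle)_i$ is injective on $V$, so $w_\varepsilon$ converges as $\varepsilon\to0$. The limit is a vector as in Lemma \ref{geomlem} b), contrary to the hypothesis.
\end{proof}

The next two colourings adapt the argument by which \cite{EGMRSS} excludes non-spherical sets.

\begin{prop}\label{polyprop}
If $X$ lies on a horosphere but on no sphere, then $\chi(\HH^n,X)\ll n^4$.
\end{prop}
\begin{proof}
Let $\lambda$ be as in Lemma \ref{geomlem} d). We use \eqref{layer} with $\varepsilon=c_0n^{-3}$, where $c_0=c_0(X)$ is small. The layers are isometric, so it suffices to colour the layer $1\leq y<e^\varepsilon$ with $O(n)$ colours. For a copy $(v_i,y_i)$ of $X$ in this layer, \eqref{half} gives $|v_i-v_j|^2=G_{ij}+O(\varepsilon)$. In particular $|v_i-v_j|<D$ for some $D=D(X)$. Since $G\lambda=2\cdot\one$ and $\lambda^TG\lambda=0$, we also have
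\begin{equation}\label{nearrel}
\sum_i\lambda_i|v_i-v_1|^2=2+O(\varepsilon),\qquad\Big|\sum_i\lambda_iv_i\Big|^2=O(\varepsilon).
\end{equation}

For $0\leq j<n$, let $U_j$ be the set of $v\in\RR^{n-1}$ having no coordinate in $[jD,(j+1)D)+nD\ZZ$. Each of the $n-1$ coordinates of $v$ excludes only one $j$, so the $U_j$ cover $\RR^{n-1}$. Each $U_j$ is a union of cubes of side $(n-1)D$, at mutual distances at least $D$. Let $j(v)$ be the least $j$ with $v\in U_j$, and let $o(v)$ be the centre of the cube of $U_{j(v)}$ containing $v$. We colour $(v,y)$ by $j(v)$ together with the residues
\begin{equation*}
\big\lfloor s\lambda_i|v-o(v)|^2\big\rfloor\mod 4s\qquad(1\leq i\leq s).
\end{equation*}
In a monochromatic copy all the $v_i$ lie in one cube, with centre $o$ say. Each number $\lambda_i(|v_i-o|^2-|v_1-o|^2)$ is then at distance less than $1/s$ from $4\ZZ$. As $\sum\lambda_i=0$, the sum $\sum\lambda_i|v_i-o|^2$ is at distance less than $1$ from $4\ZZ$. On the other hand, by \eqref{nearrel},
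\begin{align*}
\sum_i\lambda_i|v_i-o|^2&=\sum_i\lambda_i|v_i-v_1|^2+2\Big(\sum_i\lambda_iv_i\Big)\cdot(v_1-o)\\
&=2+O(n^{3/2}\varepsilon^{1/2}).
\end{align*}
For small $c_0$ this is a contradiction.
\end{proof}

\subsection{An Algebraic Colouring}
The following is the hyperbolic counterpart of the necessity of the criterion in \cite{OAI}.

\begin{prop}\label{algprop}
If $X$ lies on a sphere or a horosphere and $G$ does not satisfy \textup{(T)}, then $\chi(\HH^n,X)\leq(2s)^s$ for all $n$.
\end{prop}
\begin{proof}
By assumption, $(0,\dots,0,G)$ is not in the image of the $\QQ$-linear map $(e_1,\dots,e_s,\mu)$. Hence there are $\QQ$-linear maps $f_i:\scrB\to\QQ$ and $\kappa:\Mat_s(\RR)\to\QQ$ such that $\kappa(G)=1$ and
\begin{equation}\label{dual}
\sum_if_i(e_i(P))=\kappa(\mu(P))\qquad\text{for all }P\in L\otimes_\QQ L.
\end{equation}
By Lemma \ref{geomlem} c), we may take $P=\beta(\one\otimes\one)$. This gives
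\begin{equation}\label{sumzero}
\sum_if_i(\beta)=0\qquad\text{whenever }\mathsf m(\beta)=0.
\end{equation}
For a point $x=(x^0,\dots,x^n)$ of the hyperboloid, define
\begin{equation*}
\Psi(x)=2\Big(x^0\otimes x^0-\sum_{a=1}^nx^a\otimes x^a-1\otimes1\Big)\in\scrB.
\end{equation*}
Note that $\mathsf m(\Psi(x))=0$. Let $(x_i')$ be a copy of $X$ in $\HH^n$. By Lemma \ref{geomlem} a) and c), the vector $u^a=(x_i'^a)_i$ belongs to $L$ for each $a$. The tensor $P=2(u^0\otimes u^0-\sum_{a\geq1}u^a\otimes u^a-\one\otimes\one)$ satisfies $\mu(P)=G$ and $e_i(P)=\Psi(x_i')$. So \eqref{dual} and \eqref{sumzero} give
\begin{equation}\label{sumone}
\sum_i\big(f_i(\Psi(x_i'))-f_i(\Psi(x_1'))\big)=1.
\end{equation}
Now colour $x$ by the $s$ residues $\lfloor sf_i(\Psi(x))\rfloor$ modulo $2s$. For a monochromatic copy, each term in \eqref{sumone} would be at distance less than $1/s$ from $2\ZZ$, which is impossible.
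\end{proof}

\subsection{Three Points in a Fixed Dimension}
We show that in every copy of a triangle, some pair of vertices has a nearly prescribed ratio of heights. Such pairs are easy to avoid.

\begin{lem}\label{pairlem}
For $d>0$ and $\delta\geq0$, there is a colouring of $\HH^n$ with at most $9\cdot16^n$ colours in which no monochromatic pair $(v,y),(v',y')$ at distance $d$ satisfies $\big||\log(y/y')|-\delta\big|\leq2$.
\end{lem}
\begin{proof}
If $\delta\geq6$, put $a=\delta-2$. The pairs in question have $a\leq|\log(y/y')|\leq2a$, so it suffices to colour by $\lfloor a^{-1}\log y\rfloor$ modulo $3$.

If $\delta<6$, colour first by $\lfloor\log y\rfloor$ modulo $9$. It remains to treat pairs in one layer $e^j\leq y<e^{j+1}$. By \eqref{half}, their Euclidean distance lies in $[\rho,e\rho)$, where $\rho=2e^j\sinh(d/2)$. Choose a maximal subset of $\RR^n$ with mutual distances at least $\rho/2$. Assign to each point a centre from this subset, at distance less than $\rho/2$. The two points of a pair receive distinct centres, at distance less than $(e+1)\rho$. By comparison of volumes, at most $(4e+5)^n<16^n$ centres lie within this distance of a given one. A greedy colouring of the centres with $16^n$ colours completes the proof.
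\end{proof}

\begin{proof}[Proof of Theorem \ref{triplethm}]
We may assume that $|X|=3$. Consider a copy of $X$ in the upper half-space, with heights $y_1,y_2,y_3$. By \eqref{half}, its Euclidean side lengths are $(G_{ij}y_iy_j)^{1/2}$. The two longest sides of a Euclidean triangle have ratio at most $2$. If they meet at the vertex $l$, and $i,j$ are the other two vertices, then
\begin{equation*}
\big|\log(y_i/y_j)-\log(G_{jl}/G_{il})\big|\leq\log4<2.
\end{equation*}
For each of the three pairs $\{i,j\}$, apply Lemma \ref{pairlem} with $d$ the distance from $x_i$ to $x_j$ and $\delta=|\log(G_{jl}/G_{il})|$. The product of the three colourings has no monochromatic copy of $X$.
\end{proof}

\section{Thin Euclidean Simplices}\label{thinsec}
For Theorem \ref{simplexthm} b), we must find Euclidean simplices which become thinner as the number of colours grows. We follow Frankl and R\"odl \cite{FR} in first finding an approximate copy, and then correcting it by a small, nearly regular simplex inscribed in a box. To keep the dimension polynomial, we obtain the approximate copy from \eqref{reverse}. Reverse hypercontractivity has been applied to related density problems before, cf.\ e.g.\ Guruswami and Li \cite{GL}. The correction step is essentially contained in \cite{FR}; we include it in order to record the uniformity.

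\begin{lem}\label{boxlem}
Let $\rho>0$, $0<\delta\leq\frac12$, and let $\rho_{ij}\in[(1-1/s)\rho,\rho]$ for $1\leq i<j\leq s$. There are $N\ll_s\log(1/\delta)$ and a non-empty finite set $\Omega\subset\RR^N$ such that every subset of $\Omega$ of density at least $\delta$ contains points $\omega_1,\dots,\omega_s$ with $|\omega_i-\omega_j|^2=\rho_{ij}$ for $i<j$.
\end{lem}
\begin{proof}
Put $b_{ij}=b_{ji}=(\rho-\rho_{ij})/2$ and $b_i=\rho/2-\sum_{j\neq i}b_{ij}\geq0$. Take orthonormal vectors $\mathbf e_i$ and $\mathbf e_{ij}=\mathbf e_{ji}$. The points $\sqrt{b_i}\,\mathbf e_i+\sum_{j\neq i}\sqrt{b_{ij}}\,\mathbf e_{ij}$ have squared distances $\rho_{ij}$, and they are vertices of a box of dimension at most $s^2$. It therefore suffices to prove the assertion for the vertex set of an $r$-dimensional box, with $N\ll_r\log(1/\delta)$ independently of the side lengths.

For $r=1$ this is (R3), after scaling. For $r>1$, let $\Omega_1$ be given by (R3) for the first side and the density $\delta/2$; thus $|\Omega_1|\leq\delta^{-O(1)}$. Let $\Omega'$ be given by induction for the remaining sides and the density $\delta'=\delta/(2|\Omega_1|^2)$. Suppose that $E\subset\Omega_1\times\Omega'$ has density at least $\delta$. For a proportion at least $\delta/2$ of the points of $\Omega'$, the fibre of $E$ has density at least $\delta/2$ in $\Omega_1$, and so contains a copy of the first side. The same copy occurs for a proportion at least $\delta'$ of the points of $\Omega'$. Hence $E$ contains the box.
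\end{proof}

\begin{prop}\label{thinprop}
For each $s\geq2$ there is a constant $C(s)$ with the following property. Let $K\geq2$, and let $Y=\{a_1,\dots,a_s\}$ be a Euclidean simplex of diameter at most $K$, such that $|\sum c_ia_i|^2\geq|c|^2/K$ for all $c\in\one^\perp$. Then there are $N\leq K^{C(s)}$ and a countably supported probability measure on $\RR^N$ such that every set of measure at least $1/K$ contains a copy of $Y$.
\end{prop}
\begin{proof}
Implied constants depend only on $s$. Put $\rho=1/K$. Let $D$ be the matrix with zero diagonal and
\begin{equation*}
D_{ij}=|a_i-a_j|^2-\big(1-\tfrac1{2s}\big)\rho\in[0,K^2]\qquad(i\neq j).
\end{equation*}
Its form \eqref{schoenberg} is at least $\rho|c|^2/2$. Put $R^2=2sK^5$ and $\Sigma=R^2\one\one^T-D/2$. The operator norm of $D/2$ is at most $M=sK^2/2$. If $c\in\RR^s$ has components of lengths $\sigma$ in $\one^\perp$ and $\sigma'$ in $\RR\one$, then
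\begin{align*}
c^T\Sigma c&\geq\tfrac\rho2\sigma^2-2M\sigma\sigma'+(sR^2-M)\sigma'^2\\
&\geq\tfrac\rho4\sigma^2+(sR^2-M-4M^2K)\sigma'^2\geq\tfrac\rho4|c|^2.
\end{align*}
Thus $R^{-2}\Sigma$ has unit diagonal and $R^{-2}\Sigma\geq\theta I$, where $\theta=1/(8sK^6)$.

Let $g_1,\dots,g_s$ be Gaussian vectors in $\RR^n$, where the $n$ coordinate $s$-tuples are independent, centred, and have covariance matrix $R^{-2}\Sigma$. We choose $n$ below. We may write $g_i=\sqrt{1-\theta}\,h_i+\sqrt\theta\,\zeta_i$, where each $h_i$ and $\zeta_i$ has law $\gamma$, and the $\zeta_i$ are independent of one another and of $(h_1,\dots,h_s)$. Put $a=1/(2sK)$, and suppose that $\gamma(S)\geq a$. By \eqref{reverse}, the set of values of $h_i$ for which $\PP(g_i\in S\,|\,h_i)<a^{4/\theta}$ has measure less than $a$. Conditioning on $(h_1,\dots,h_s)$, we obtain
\begin{equation}\label{many}
\PP(g_1,\dots,g_s\in S)\geq(1-sa)a^{4s/\theta}\geq\beta:=\tfrac12a^{4s/\theta}.
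\end{equation}
Note that $\log(1/\beta)\ll K^7$.

Now let $t=1/(8sK^3)$ and $n=\lceil8t^{-2}\log(2s^2/\beta)\rceil\ll K^{13}$. By \eqref{tail}, outside an event of probability at most $\beta/2$ we have
\begin{equation}\label{close}
\big|R^2|g_i-g_j|^2/n-D_{ij}\big|\leq tD_{ij}\leq\rho/(8s)\qquad\text{for all }i,j.
\end{equation}
Define $\eta$ by $\eta\sqrt n=1/(32sK^2)$, and let $\pi(g)\in\eta\ZZ^n$ be obtained from $Rg/\sqrt n$ by rounding each coordinate to a nearest multiple of $\eta$. Rounding changes distances by at most $\eta\sqrt n$. When \eqref{close} holds, it therefore changes squared distances by at most $4K\eta\sqrt n=\rho/(8s)$.

Call $\tau=(\tau_{ij})_{i<j}$ a \emph{type} if $\tau_{ij}\in\eta^2\ZZ$ and $|\tau_{ij}-D_{ij}|\leq\rho/(2s)$ for all $i<j$. There are at most $(1+\eta^{-2})^{s^2}\leq K^{O(1)}$ types, and \eqref{close} implies that the squared distances of the $\pi(g_i)$ form a type. For every type,
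\begin{equation*}
|a_i-a_j|^2-\tau_{ij}\in[(1-1/s)\rho,\rho].
\end{equation*}
Let $\Omega_\tau$ be given by Lemma \ref{boxlem} for these numbers and $\delta=\beta/(4K)$. Let $\nu$ be the uniform measure on $\Omega=\prod_\tau\Omega_\tau$. We claim that $\pi_*\gamma\times\nu$, which is a measure in dimension $K^{O(1)}$, has the required property.

Let $E$ have measure at least $1/K$. For a set of $\omega\in\Omega$ of measure at least $1/(2K)$, the fibre $E_\omega$ has measure at least $1/(2K)\geq a$. For each such $\omega$, \eqref{many} shows that with probability at least $\beta/2$ the points $\pi(g_i)$ all lie in $E_\omega$ and their squared distances form a type. By Fubini's theorem there are points $u_1,\dots,u_s\in\eta\ZZ^n$, whose squared distances form a type $\tau$, such that
\begin{equation*}
\nu\big(\{\omega:(u_i,\omega)\in E\text{ for all }i\}\big)\geq\delta.
\end{equation*}
Some fibre of this set in the direction of $\Omega_\tau$ has density at least $\delta$. It contains points $\omega_i$ with $|\omega_i-\omega_j|^2=|a_i-a_j|^2-\tau_{ij}$. The points $(u_i,\omega_i)$ form a copy of $Y$ in $E$.
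\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{simplexthm}}\label{proofsec}

\subsection{Proof of Theorem \ref{mainthm}}
Condition (i) is necessary by Proposition \ref{horoprop}, so we assume that it holds. Then $X$ lies on a Euclidean sphere in the Poincar\'e model. By \eqref{ball}, its matrix of squared Euclidean distances is conformal to $G_X$. By Lemmas \ref{conflem} and \ref{Tlem}, condition (ii) therefore holds if and only if $G_X$ satisfies (T). In view of Proposition \ref{algprop}, it remains to show that $X$ is hyperbolic Ramsey if $G_X$ satisfies (T).

By Lemma \ref{geomlem} c), there are $z_1,\dots,z_s$ in some $\RR^l$ with $q(x_i,x_j)=|z_i-z_j|^2$. For $u\in\RR^l$, put
\begin{equation*}
\alpha(u)=1+|u|^2,\qquad\sigma(u)=\frac{(u,1)}{\alpha(u)}\in\RR^{l+1}.
\end{equation*}
The map $\sigma$ is the inversion of a hyperplane. Its image lies on a Euclidean sphere, and
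\begin{equation}\label{inversion}
|\sigma(u)-\sigma(u')|^2=\frac{|u-u'|^2}{\alpha(u)\alpha(u')}.
\end{equation}
For $v\in\RR^N$, define a point of the upper half-space $\HH^{l+N+1}$ by
\begin{equation*}
\Theta(u,v)=\Big(\frac u{\alpha(u)},\,v,\,\frac1{\alpha(u)}\Big),
\end{equation*}
the last coordinate being the height. From \eqref{half} and \eqref{inversion} we get the warped product formula
\begin{equation}\label{warped}
q\big(\Theta(u,v),\Theta(u',v')\big)=|u-u'|^2+\alpha(u)\alpha(u')|v-v'|^2.
\end{equation}

Fix $k$. By the Hales--Jewett theorem, there is $H$ such that every $k$-colouring of the set of words $W=\{1,\dots,s\}^H$ has a monochromatic combinatorial line. For $\omega\in W$, let
\begin{equation*}
u(\omega)=\frac{z_{\omega_1}+\dots+z_{\omega_H}}{H+1}.
\end{equation*}
The $s$ words of a combinatorial line $\Lambda$ are mapped to points $u_i=b+tz_i$, where $b\in\RR^l$ and $0<t<1$ depend on $\Lambda$. To $\Lambda$ we attach the Euclidean configuration
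\begin{equation*}
Y_\Lambda=\Big\{\frac{\sqrt{1-t^2}}t\,\sigma(u_i):1\leq i\leq s\Big\}.
\end{equation*}
It lies on a sphere, and by \eqref{inversion} its squared distances are
\begin{equation}\label{fibre}
\frac{(1-t^2)|z_i-z_j|^2}{\alpha(u_i)\alpha(u_j)}.
\end{equation}
This matrix is conformal to $G_X$, so $Y_\Lambda$ is Euclidean Ramsey by Lemmas \ref{conflem} and \ref{Tlem}. By (R1), the product $Y$ of the $Y_\Lambda$ over all combinatorial lines is Euclidean Ramsey. Choose $N$ with $\chi(\RR^N,Y)>k^{|W|}$.

Let $\mathbf c$ be a $k$-colouring of $\HH^{l+N+1}$. Colour each $v\in\RR^N$ by the function
\begin{equation*}
W\to\{1,\dots,k\},\qquad\omega\mapsto\mathbf c\big(\Theta(u(\omega),v)\big).
\end{equation*}
There is a copy of $Y$ on which this function does not depend on $v$. The common function is a $k$-colouring of $W$, so it is constant on some combinatorial line $\Lambda$. Let $u_1,\dots,u_s$ be the points associated with $\Lambda$, and let $v_1,\dots,v_s$ be a copy of $Y_\Lambda$ inside our copy of $Y$. The points $\Theta(u_i,v_i)$ all have the same colour. By \eqref{warped} and \eqref{fibre},
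\begin{equation*}
q\big(\Theta(u_i,v_i),\Theta(u_j,v_j)\big)=t^2|z_i-z_j|^2+(1-t^2)|z_i-z_j|^2=q(x_i,x_j).
\end{equation*}
So they form a monochromatic copy of $X$.\qed

\subsection{Proof of Theorem \ref{simplexthm}}
Part c) is Proposition \ref{horoprop}. The upper bounds in a) and b) follow from Theorem \ref{triplethm} and Proposition \ref{polyprop}. For the lower bounds, let $G=G_X$, and let $w$ be as in Lemma \ref{geomlem}. The $x_i$ are linearly independent, so $c\mapsto\sum c_ix_i$ is an isomorphism from $\one^\perp$ to $V\cap w^\perp$. It carries the form $f_0(c)=-\frac12c^TGc$ to the Lorentz form.

In case a), $f_0$ is positive definite, so $G$ is the matrix of squared distances of a Euclidean simplex $Z$. Restricting colourings to the horosphere $y=1$ gives $\chi(\HH^n,X)\geq\chi(\RR^{n-1},Z)$, and (R2) applies.

In case b), $f_0$ is positive semi-definite with kernel $\RR\lambda$, where $\lambda$ is as in Lemma \ref{geomlem} d). We relabel so that $\lambda_1<0$, and look for copies of $X$ in which the first vertex is slightly higher than the others. By \eqref{half}, points $(v_i,y_i)$ form a copy of $X$ if and only if
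\begin{equation}\label{horizontal}
|v_i-v_j|^2=y_iy_jG_{ij}-(y_i-y_j)^2\qquad\text{for all }i,j.
\end{equation}
Take $y_1=1+\varepsilon$ and $y_i=1$ for $i>1$. The form \eqref{schoenberg} of the right-hand side of \eqref{horizontal} is
\begin{equation*}
f_\varepsilon(c)=f_0(c)-\varepsilon c_1(Gc)_1-\varepsilon^2c_1^2.
\end{equation*}
Write $c=c'+t\lambda$, with $c'$ orthogonal to $\one$ and $\lambda$. Since $(G\lambda)_1=2$, there is $b>0$ with
\begin{equation*}
f_\varepsilon(c)\geq b|c'|^2+2|\lambda_1|\varepsilon t^2-O\big(\varepsilon|c'|^2+\varepsilon|c'||t|+\varepsilon^2t^2\big).
\end{equation*}
Hence there is $\varepsilon_0\in(0,1]$, depending on $X$, such that
\begin{equation}\label{width}
f_\varepsilon(c)\gg\varepsilon|c|^2\qquad(c\in\one^\perp,\ 0<\varepsilon\leq\varepsilon_0).
\end{equation}

Let $k\geq2$, and consider the $k+1$ heights $h_j=(1+\varepsilon_0/(2k))^j$, $0\leq j\leq k$. They lie in $[1,2]$, and $\varepsilon_0/(2k)\leq h_{j'}/h_j-1\leq\varepsilon_0$ for $j<j'$. For such a pair, put $y_1=h_{j'}$ and $y_i=h_j$ for $i>1$. By \eqref{width} and Schoenberg's criterion, \eqref{horizontal} defines a Euclidean simplex $Y_{jj'}$. All of these simplices satisfy the hypotheses of Proposition \ref{thinprop} with $K=C_0k^3$, where $C_0=C_0(X)\geq1$. Let $\nu$ be the product, over all pairs $j<j'$, of the resulting measures. It is a countably supported measure on $\RR^N$, with $N\leq k^{O(1)}$.

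Consider a $k$-colouring of $\HH^{N+1}$. For every $v\in\RR^N$, two of the points $(v,h_j)$ have the same colour. So there are a pair $j<j'$, a colour, and a set $E$ with $\nu(E)\geq k^{-3}$, such that $(v,h_j)$ and $(v,h_{j'})$ have this colour for all $v\in E$. Some fibre of $E$, in the factor belonging to $(j,j')$, has measure at least $1/K$. Thus $E$ contains a copy $v_1,\dots,v_s$ of $Y_{jj'}$, and the points $(v_i,y_i)$ form a monochromatic copy of $X$. We have shown that $\chi(\HH^n,X)>k$ for $n\geq k^{O(1)}$, which is the lower bound in b).\qed

\subsection{Configurations on a Horosphere}
We finish by testing condition (T) on two classes of examples.

\begin{proof}[Proof of Corollary \ref{maincor}]
We may assume that $Z=\{z_1,\dots,z_s\}$ with $s\geq2$. Let $X=\{(rz_i,1)\}\subset\HH^{m+1}$. Then $G_X$ is conformal to $G=(|z_i-z_j|^2)$, whose entries lie in a real number field $F$. Choose $G'\in\Mat_s(F)$ with $GG'G=G$, and let $u_1,\dots,u_s$ be the columns of $G$. The tensor $P=\sum_{a,b}(G'_{ab}u_a)\otimes u_b$ satisfies $\mu(P)=G$. Moreover, $e_i(P)\in F\otimes_\QQ F$ and $\mathsf m(e_i(P))=G_{ii}=0$.

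The ring $F\otimes_\QQ F$ is a finite product of fields, and $\mathsf m$ is the projection onto one factor. Let $\beta$ be the idempotent of this factor. Then $\mu(\beta P)=G$ and $e_i(\beta P)=0$, so $G$ satisfies (T). By Lemma \ref{conflem} and the proof of Theorem \ref{mainthm}, $X$ is hyperbolic Ramsey. For $n>m$, every copy of $X$ in $\HH^n$ is the image of $X$ under an isometry of $\HH^n$. It therefore lies on a horosphere, where the flat distance is $\sqrt q$.
\end{proof}

\begin{remark}\label{generic}
Not every configuration on a horocycle is hyperbolic Ramsey. Let $z_1,\dots,z_9\in\RR$ be algebraically independent, let $F=\QQ(z_1,\dots,z_9)$, and put $X=\{(z_i,1)\}\subset\HH^2$. The column space of $G_X$ is spanned by the vectors $(z_i^a)_i$, $0\leq a\leq2$. The equations $e_i(P)=0$ thus form a $9\times9$ linear system over $\scrB$, with coefficients $z_i^a\otimes z_i^b$. The eighteen elements $z_i\otimes1$, $1\otimes z_i$ are algebraically independent, so the determinant is a non-zero element of the domain $F\otimes_\QQ F$. Since $\scrB$ is free over this domain, the only solution is $P=0$, and (T) fails. This is the horocyclic form of the obstruction which the criterion of \cite{OAI} gives for generic points on a circle, and we claim no novelty for the computation.
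\end{remark}

\end{document}
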